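\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\LPP}{LPP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}

\begin{document}

\title{Greedy bases, diagonals, and duality on tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10, 14C17, 05B35}

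\begin{abstract}
We give a short proof of the theorem of Gross and Shokrieh that every smooth
fan on a tropical linear space has a Chow ring with integral Poincar\'e
duality. The greedy algorithm provides a piecewise polynomial that plays the
role of the diagonal, and its K\"unneth components invert the intersection
pairing. Neither weak factorization nor any previously known case of the
duality is used.
\end{abstract}

\maketitle

\section{Introduction}

The Chow ring of a smooth toric variety $X_\Sigma$ can be read off from the fan
$\Sigma$, and it satisfies Poincar\'e duality when $\Sigma$ is complete
\cite{FMSS95}. Adiprasito, Huh, and Katz found that duality also holds for the
fine subdivision of a tropical linear space, although this fan is rarely
complete \cite[Theorem 6.19]{AHK18}. Gross and Shokrieh extended their result
to all smooth fan structures \cite[Theorem A]{GS21}. The purpose of this note
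is to prove that extension directly.

\begin{mainthm}[= Theorem \ref{thm:fans}]\label{thm:A}
If the support of a smooth fan $\Sigma$ is a $d$-dimensional tropical linear
space, then $A^*(X_\Sigma)$ is a Poincar\'e duality ring of dimension $d$.
\end{mainthm}

This means that $A^*=A^*(X_\Sigma)$ is a finitely generated abelian group, that
it vanishes in degrees above $d$, that $A^d\cong\Z$, and that multiplication
induces isomorphisms $A^k\cong\Hom(A^{d-k},\Z)$ for all $k$.

The proof in \cite{GS21} starts from the theorem of \cite{AHK18} and joins
$\Sigma$ to the fine subdivision by toric weak factorization. It then carries
duality through each blow-up and blow-down, using an induction over the stars
of the fans involved. We replace all of these steps, including the starting
case, by the study of one function. Let $L$ be the tropical linear space of a
matroid $\M$, normalized so that the coordinate of an element $0$ vanishes. For
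$y,z\in L$ put
\[
\delta(y,z)=\prod_{e\in B\setminus\{0\}}\min(y_e,z_e),
\]
where $B$ is obtained by greedily extending $\{0\}$ to a basis for the weights
$\min(y_e,z_e)$. The exchange axiom shows that $\delta$ is divisible by $y_e$
wherever $y_e<z_e$. As a result, modulo linear functions, $\delta$ annihilates
every function that vanishes on the diagonal. Writing the push-forward of
$(-1)^d\delta$ to $\Sigma\times\Sigma$ as $\sum_i a_i\otimes b_i$, we obtain
\[
c=\sum_i\deg(c\,b_i)\,a_i\qquad\text{for all }c\in A^*(X_\Sigma).
\]
Freeness, the isomorphism $A^d\cong\Z$, and duality all follow from this
identity.

For completeness, we also include the formal deduction of the second theorem of
\cite{GS21}, to which we add nothing new.

\begin{mainthm}[= Theorem \ref{thm:manifolds}]\label{thm:B}
On a boundaryless tropical manifold $X$, intersection with the fundamental
cycle is a ring isomorphism $C^*(X)\to Z_*(X)$ from cocycles to cycles.
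\end{mainthm}

\medskip
\noindent{\em Related work.}
For the fine subdivision, further proofs of duality appear in
\cite{BES,BHMPW,DR,Lar}. Those of \cite{BES,DR,Lar} work with monomial bases
indexed by chains of flats, which an arbitrary fan does not provide. Arbitrary
fan structures are treated by weak factorization in \cite{ADH,AP,Sch}, and
Amini and Piquerez also obtain duality by comparing the Chow ring with the
tropical cohomology of a compactification \cite{AP}. Backman's recent proof of
the Hodge--Riemann relations without blow-ups \cite{Bac} takes duality for the
fine subdivision as an input.

The closest precursor of our method is the work of Fran\c cois and Rau
\cite{FR13}. Extending \cite[\S9]{AR10}, they cut out the diagonal of a matroid
fan by piecewise linear functions attached to a chain of matroid quotients.
Theirs is an identity of tropical cycles. We need an identity in the Chow ring,
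which is not known to embed into the group of cycles until duality has been
proved, and we use a different function. For a free matroid, $\delta$ is the
product used in \cite{AR10}, up to sign and linear functions. Fran\c cois
showed that every cycle in a matroid fan is cut out by a cocycle \cite{Fra}.
Products of coordinates over greedy bases represent, up to sign conventions,
top Chern classes of the tautological classes of Berget, Eur, Spink, and Tseng
\cite{BEST}. Finally, deducing duality from a K\"unneth decomposition of the
diagonal is a classical device, used for Chow rings by Ellingsrud and
Str\o mme \cite{ES93} and familiar from the theory of Frobenius algebras.

\section{Preliminaries}

\subsection*{Notation}
Fans are finite and rational, and linear functions are integral. We write
$\Sigma(k)$ for the set of $k$-dimensional cones of $\Sigma$ and $u_\rho$ for
the primitive generator of a ray $\rho$. For $w\in\R^E$ and $t\in\R$ we
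abbreviate $\{e\in E\mid w_e>t\}$ to $\{w>t\}$. The coordinatewise minimum of
$y$ and $z$ is denoted by $y\wedge z$.

\subsection{Chow rings and subdivisions}\label{subsec:chow}

The facts in this subsection are standard and hold for every smooth fan
$\Sigma$. Let $\PP(\Sigma)$ be the graded ring of functions on $|\Sigma|$ that
are given on each cone by a polynomial with integer coefficients, and let
$\LPP(\Sigma)$ be the ideal generated by the linear functions. We write
$\equiv$ for congruence modulo this ideal, and set
\[
R^*(\Sigma)=\PP(\Sigma)/\LPP(\Sigma).
\]
Let $x_\rho$ be the piecewise linear function that is $1$ at $u_\rho$ and $0$
on the other rays. For a cone $\sigma$, let $x_\sigma$ be the product of the
$x_\rho$ over its rays. The $x_\rho$ generate $\PP(\Sigma)$ and identify it
with the Stanley--Reisner ring of $\Sigma$. This presentation gives
\[
R^*(\Sigma\times\Sigma)=R^*(\Sigma)\otimes_\Z R^*(\Sigma).
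\]
There is an isomorphism $R^*(\Sigma)\cong A^*(X_\Sigma)$ taking $x_\sigma$ to
the class of the orbit closure $V(\sigma)$ \cite{Bri96,Bri97}. The group
$R^k(\Sigma)$ is generated by the $x_\sigma$ with $\sigma\in\Sigma(k)$, and an
assignment of integers to these generators defines a homomorphism
$R^k(\Sigma)\to\Z$ exactly when it is balanced, that is, when it is a Minkowski
weight \cite{FMSS95,FS97}.

Every fan has a smooth subdivision \cite[Theorem 11.1.9]{CLS}. A smooth
subdivision $\Delta$ of $\Sigma$ gives a proper birational morphism
$\pi\colon X_\Delta\to X_\Sigma$. The pull-back $\pi^*$ is induced by the
inclusion $\PP(\Sigma)\subseteq\PP(\Delta)$. The push-forward
$\pi_*\colon R^*(\Delta)\to R^*(\Sigma)$ is $R^*(\Sigma)$-linear by the
projection formula \cite[Proposition 8.3]{Ful98}. If $\sigma$ is the smallest
cone of $\Sigma$ containing $\gamma\in\Delta$, then by \cite[\S5.1]{Ful93}
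\begin{equation}\label{eq:push}
\pi_*x_\gamma=
\begin{cases}
x_\sigma&\text{if }\dim\sigma=\dim\gamma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Tropical linear spaces and degrees}\label{subsec:linear}

Let $\M$ be a loop-free matroid of rank $d+1$ on $E=\{0,\dots,n\}$, labeled so
that $\{0,\dots,d\}$ is a basis. Its tropical linear space is
\[
L=\{w\in\R^E\mid w_0=0\text{ and }\{w>t\}\text{ is a flat for all }t\in\R\}.
\]
Here we have identified $\R^E/\R\mathbf 1$ with the hyperplane $w_0=0$. A set
is a flat exactly when no circuit has just one element outside it, so this
agrees with the usual requirement that the minimum of $w$ on each circuit be
attained twice. A general \emph{tropical linear space} is a set identified with
some such $L$ by an integral linear isomorphism of linear spans. Such an
identification does not change the rings $R^*(\Sigma)$, so we work with $L$
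throughout.

The \emph{fine subdivision} of $L$ is the smooth fan whose cones are spanned by
the indicator vectors $\mathbf 1_F$, taken modulo $\R\mathbf 1$, as $F$ runs
through a chain of nonempty proper flats \cite{AK06}. It has pure dimension
$d$. The constant weight $1$ on its maximal cones is balanced, because the
flats covering a flat $F$ partition $E\setminus F$ (see \cite[\S2]{FR13}).
Balancing does not depend on the fan structure \cite[\S2]{AR10}. Hence every
smooth fan $\Sigma$ with support $L$ has a homomorphism
\[
\deg\colon R^*(\Sigma)\to\Z
\]
that sends $x_\sigma$ to $1$ for all $\sigma\in\Sigma(d)$ and vanishes in
degrees other than $d$. For a smooth subdivision we have
$\deg\circ\,\pi_*=\deg$ by \eqref{eq:push}, and $\pi_*\pi^*=\id$. Thus the
value of $\deg$ on a piecewise polynomial is the same for all smooth fan
structures on which that function is defined.

\section{Poincar\'e duality on smooth fans}

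\subsection{Annihilators and greedy bases}

All of our relations in Chow rings will come from the following observation.

\begin{lem}\label{lem:annihilate}
Let $\Delta$ be a smooth fan, and let $\ell_1,\dots,\ell_k$ be linear functions,
none of which takes both signs on a cone of $\Delta$. Let $g\in\PP(\Delta)$,
and suppose that on each of the subsets $\{\ell_i>0\}$ and $\{\ell_i<0\}$ of
$|\Delta|$ the function $g$ agrees with some element of $\LPP(\Delta)$. Then
$gf\equiv0$ for every $f\in\PP(\Delta)$ that vanishes on
$Z=|\Delta|\cap\{\ell_1=\dots=\ell_k=0\}$.
\end{lem}

\begin{proof}
Write $f$ as a polynomial in the $x_\rho$, and let $f'$ be the result of
deleting all terms that involve a ray $\rho\not\subseteq Z$. Given a point
$v=\sum t_\rho u_\rho$ of a cone of $\Delta$, let $v'\in Z$ be the partial sum
over the rays contained in $Z$. Then $f'(v)=f(v')=0$. So $f$ lies in the ideal
generated by the $x_\rho$ with $\rho\not\subseteq Z$.

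For such a ray, choose $i$ with $\ell_i(u_\rho)\neq0$, say $\ell_i(u_\rho)>0$.
Then $\ell_i\geq0$ on all cones containing $\rho$, so $\ell_i>0$ wherever
$x_\rho\neq0$. If $h\in\LPP(\Delta)$ agrees with $g$ on $\{\ell_i>0\}$, then
$gx_\rho=hx_\rho\equiv0$.
\end{proof}

Let $I$ be independent in $\M$ and let $w\in\R^E$. The \emph{greedy algorithm}
starts from $I$, scans $E$ in order of decreasing $w$, and adds each element
that keeps the current set independent. It ends with a basis $B\supseteq I$,
and we put
\[
p_I(w)=\prod_{e\in B\setminus I}w_e.
\]
For every $t$, exactly $\rk(I\cup\{w>t\})-|I|$ of the factors exceed $t$, so
the product does not depend on how ties are broken. In particular, $p_I$ is a
monomial of degree $d+1-|I|$ on each closed chamber of the arrangement of
hyperplanes $w_e=w_{e'}$.

\begin{lem}\label{lem:greedy}
If $e\notin\cl(I\cup\{w>w_e\})$, then $I\cup\{e\}$ is independent and
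\[
p_I(w)=w_e\cdot p_{I\cup\{e\}}(w).
\]
\end{lem}

\begin{proof}
Scan $e$ first among the elements of weight $w_e$. By hypothesis $e$ is added,
so the resulting basis $B$ contains $I\cup\{e\}$. The same scan started from
$I\cup\{e\}$ still accepts the elements of $B$ and still rejects the others.
\end{proof}

\subsection{The diagonal}

Fix a smooth fan $\Sigma$ with support $L$, and denote points of $L\times L$ by
$(y,z)$. Cut $\Sigma\times\Sigma$ along all hyperplanes on which two of the
coordinates $y_0,\dots,y_n,z_0,\dots,z_n$ agree, and let $\Delta$ be a smooth
subdivision of the result. The coordinates keep a fixed order on each cone of
$\Delta$, so all the functions $p_I(y\wedge z)$ belong to $\PP(\Delta)$. We are
interested in
\[
\delta(y,z)=p_{\{0\}}(y\wedge z),
\]
which is homogeneous of degree $d$.

\begin{prop}\label{prop:diagonal}
If $f\in\PP(\Delta)$ vanishes on the diagonal of $L\times L$, then
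$\delta f\equiv0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:annihilate} to the linear functions $y_e-z_e$. By
symmetry, it is enough to show that
\[
\delta(y,z)=y_e\cdot p_{\{0,e\}}(y\wedge z)\qquad\text{whenever }y_e<z_e.
\]
Let $w=y\wedge z$ and $t=w_e=y_e$. The set
\[
F=\{w>t\}=\{y>t\}\cap\{z>t\}
\]
is a flat that does not contain $e$. By Lemma \ref{lem:greedy}, we only need
$e\notin\cl(F\cup\{0\})$. If $t<0$, this holds because $0\in F$. If $t\geq0$,
then the flat $\{z>t\}$ contains $F\cup\{e\}$ but not $0$. Thus
$0\notin\cl(F\cup\{e\})$, and the exchange axiom gives
$e\notin\cl(F\cup\{0\})$.
\end{proof}

The cones of $\Delta$ contained in $\{0\}\times L$ form a smooth subdivision
$\Delta_0$ of $\Sigma$. The same two lemmas compute the restriction of $\delta$
to it.

\begin{prop}\label{prop:degree}
The function $\delta(0,\cdot)\in\PP(\Delta_0)$ satisfies
$\deg\delta(0,\cdot)=(-1)^d$.
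\end{prop}

\begin{proof}
Let $\ell_i=z_i-z_{i-1}$ for $1\leq i\leq d$. For $0\leq k\leq d$ let
$I_k=\{0,\dots,k\}$, and define elements of $\PP(\Delta_0)$ by
\[
g_k=\prod_{i=1}^k\min(\ell_i,0),\qquad q_k=p_{I_k}(0\wedge z).
\]
We claim that $g_kq_k\equiv g_{k+1}q_{k+1}$ for $k<d$. For $i\leq k$, the
function $g_k$ vanishes on $\{\ell_i>0\}$, and on $\{\ell_i<0\}$ it is $\ell_i$
times the remaining factors. By Lemma \ref{lem:annihilate}, it therefore
suffices to check that
\begin{equation}\label{eq:step}
q_k=\min(\ell_{k+1},0)\cdot q_{k+1}\qquad\text{wherever }\ell_1=\dots=\ell_k=0.
\end{equation}
At such a point $z$ vanishes on $I_k$. Put $w=0\wedge z$ and $e=k+1$, so that
$w_e=\min(\ell_{k+1},0)$. If $w_e=0$, then $\{w>w_e\}$ is empty. If $w_e<0$,
then $\{w>w_e\}=\{z>z_e\}$ is a flat containing $I_k$ but not $e$. In both
cases Lemma \ref{lem:greedy} applies and gives \eqref{eq:step}. This proves the
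claim, and hence
\[
\delta(0,\cdot)=g_0q_0\equiv g_dq_d=g_d.
\]

Let $F_k=\cl(I_k)$, and let $\sigma$ be the maximal cone of the fine subdivision
spanned by $\mathbf 1_{F_0},\dots,\mathbf 1_{F_{d-1}}$. We finish by showing
that $g_d=(-1)^dx_\sigma$. This holds on $\sigma$, where the coordinates with
respect to these generators are $-\ell_1,\dots,-\ell_d$. Since $x_\sigma$
vanishes outside $\sigma$, it remains to see that $g_d$ does too. If
$g_d(z)\neq0$, then $z_0>\dots>z_d$. As $t$ runs through the values of $z$, the
sets $\{z\geq t\}$ form a strict chain of nonempty flats, which has at most
$d+1$ members. So $z$ takes no further values, and the flat $\{z\geq z_k\}$ has
rank $k+1$. It contains $I_k$, so it equals $F_k$, and $z\in\sigma$.
\end{proof}

\subsection{Duality for smooth fans}

We can now prove Theorem \ref{thm:A}, in the language of
\S\ref{subsec:chow}.

\begin{thm}\label{thm:fans}
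Let $\Sigma$ be a smooth fan with support $L$. Then $R^*(\Sigma)$ is a finitely
generated free abelian group concentrated in degrees $0,\dots,d$, and for every
$k$ the map
\[
R^k(\Sigma)\to\Hom(R^{d-k}(\Sigma),\Z),\qquad c\mapsto\big(b\mapsto\deg(cb)\big)
\]
is an isomorphism. In particular, $\deg\colon R^d(\Sigma)\to\Z$ is an
isomorphism.
\end{thm}

\begin{proof}
The group $R=R^*(\Sigma)$ is generated by the finitely many $x_\sigma$, all of
degree at most $d$. Let $\pi_*$ be the push-forward from $\Delta$ to
$\Sigma\times\Sigma$, and write
\[
D=(-1)^d\pi_*\delta=\sum_i a_i\otimes b_i\in R\otimes R.
\]
For $c\in\PP(\Sigma)$, the function $c(y)-c(z)$ vanishes on the diagonal.
Proposition \ref{prop:diagonal} and the projection formula therefore give
\begin{equation}\label{eq:swap}
(c\otimes1)\,D=(1\otimes c)\,D\qquad\text{for all }c\in R.
\end{equation}

Next write $\delta\equiv\sum_{\gamma\in\Delta(d)}n_\gamma x_\gamma$ with
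$n_\gamma\in\Z$. By \eqref{eq:push}, the element
$(\id\otimes\deg)(\pi_*x_\gamma)$ is $1$ if $\gamma\in\Delta_0$ and $0$
otherwise. Restriction to $\{0\}\times L$ preserves congruences and kills the
$x_\gamma$ with $\gamma\notin\Delta_0$. By Proposition \ref{prop:degree} we get
\begin{equation}\label{eq:unit}
(\id\otimes\deg)(D)=(-1)^d\sum_{\gamma\in\Delta_0(d)}n_\gamma
=(-1)^d\deg\delta(0,\cdot)=1.
\end{equation}

Applying $\id\otimes\deg$ to \eqref{eq:swap} and using \eqref{eq:unit} yields
\[
c=\sum_i\deg(c\,b_i)\,a_i\qquad\text{for all }c\in R.
\]
So the map $\Phi\colon R\to\Hom(R,\Z)$ defined by the pairing has the left
inverse $\lambda\mapsto\sum_i\lambda(b_i)a_i$. It thus embeds $R$ as a direct
summand of $\Hom(R,\Z)$, which is free of the same finite rank as $R$. Hence
$R$ is free and $\Phi$ is bijective. Since $\Phi$ takes $R^k$ into
$\Hom(R^{d-k},\Z)$, it is bijective in each degree. The last assertion is the
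case $k=d$.
\end{proof}

\begin{example}
For the uniform matroid of rank $2$ on $\{0,1,2\}$, the space $L$ is the
tropical line with rays spanned by $(1,0)$, $(0,1)$, and $u=(-1,-1)$. Here
\[
\delta(y,z)=\max\big(\min(y_1,z_1),\min(y_2,z_2)\big).
\]
This function is $-1$ at $(u,0)$ and $(0,u)$, and it vanishes on the other four
rays of $\Sigma\times\Sigma$. So $D=h\otimes1+1\otimes h$, where $h$ is the
class of a ray, just as for the diagonal of $\mathbb P^1\times\mathbb P^1$.
\end{example}

\section{Poincar\'e duality for cycles and cocycles}

\subsection{Cycles and cocycles}

We use the definitions of \cite[\S4]{GS21}. A boundaryless \emph{tropical
manifold} $X$ is a space with a sheaf of integral affine functions that is
locally isomorphic to open subsets of tropical linear spaces. Its local cones
are again tropical linear spaces \cite[Lemma 2.2]{FR13}. Cycles and cocycles are
the global sections of sheaves $\mathcal Z_*$ and $\mathcal C^*$ on $X$. At a
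point $x$ with local cone $L$, their stalks are
\begin{equation}\label{eq:stalks}
\mathcal Z_{*,x}=\varinjlim_{\Sigma}\Hom(R^*(\Sigma),\Z),\qquad
\mathcal C^*_x=\varinjlim_{\Sigma}R^*(\Sigma).
\end{equation}
The limits run over the smooth fans with support $L$, and the transition maps
are the duals of the maps $\pi_*$ and the maps $\pi^*$, respectively. The first
formula says that cycles are locally Minkowski weights up to refinement. For the
second, a germ of a degree-$k$ cocycle is represented by a piecewise polynomial
of degree at most $k$ with integral degree-$k$ part, modulo the ideal generated
by affine functions in degree one, and the identification takes the degree-$k$
part.

A cocycle $\alpha$ acts on a cycle $\lambda$ by
$(\alpha\cdot\lambda)(b)=\lambda(\alpha b)$ on stalks, and the germ of the
fundamental cycle $[X]$ is $\deg$. In degree one, this action is the usual
intersection with a Cartier divisor. Indeed, let $\phi$ be piecewise linear and
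let $\tau\in\Sigma(k-1)$. After subtracting a linear function we may assume that
$\phi|_\tau=0$. Then
\[
(\phi\cdot\lambda)(x_\tau)
=\sum_{\rho\,:\,\tau+\rho\in\Sigma(k)}\phi(u_\rho)\,\lambda(x_{\tau+\rho}),
\]
which is the formula of \cite[Definition 3.4]{AR10}.

The group $Z_*(X)$ carries the intersection product of \cite{FR13,Sha13}. This
product is defined locally, has unity $[X]$, and satisfies
$(\phi\cdot A)\cdot B=\phi\cdot(A\cdot B)$ for Cartier divisors $\phi$
\cite[Theorem 4.5 and \S6]{FR13}.

\subsection{Duality and pull-backs}

The remaining arguments are those of \cite{GS21}.

\begin{thm}\label{thm:manifolds}
For a boundaryless tropical manifold $X$, the map $C^*(X)\to Z_*(X)$ given by
$\alpha\mapsto\alpha\cdot[X]$ is a ring isomorphism.
\end{thm}

\begin{proof}
The map comes from a morphism of sheaves. By \eqref{eq:stalks}, its stalks are
direct limits of the isomorphisms of Theorem \ref{thm:fans}, so it is
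bijective. Locally, a cocycle $\alpha$ is a sum of products of Cartier
divisors. Therefore $(\alpha\cdot[X])\cdot B=\alpha\cdot B$ for every cycle
$B$, and taking $B=\beta\cdot[X]$ shows that the map is multiplicative.
\end{proof}

\begin{cor}
Let $Y$ be a tropical manifold and $X$ a rational polyhedral space, both
boundaryless. Given a morphism $f\colon X\to Y$ and a cycle $A\in Z_*(X)$, there
is exactly one homomorphism $f^*\colon Z_*(Y)\to Z_*(X)$ with $f^*[Y]=A$ and
$f^*(\alpha\cdot B)=f^*\alpha\cdot f^*B$ for all $\alpha\in C^*(Y)$ and
$B\in Z_*(Y)$.
\end{cor}

\begin{proof}
Pulling back piecewise polynomials makes $Z_*(X)$ a $C^*(Y)$-module. By Theorem
\ref{thm:manifolds}, the $C^*(Y)$-module $Z_*(Y)$ is free with basis $[Y]$.
\end{proof}

\end{document}
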